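\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\uf}{uf}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\germ}{germ}

\begin{document}

\title{Directionality and groups in dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directionality of a theory (small, medium or large) records how many coheirs a type can have. We first characterize the three classes of dependent theories by two tree properties of formulas. It follows that directionality is monotone under interpretations, which solves a problem of Kaplan and Shelah. We then show that directionality governs definable groups. If the theory is not large, every definable group $G$ is definably amenable. If it is small, $G^{00}$ is abelian modulo a generically stable normal subgroup. If it is small and distal, $G$ is abelian-by-finite. Finally, an o-minimal theory is large if it defines an infinite field, and small otherwise.
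\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of coheirs of a type, and about what this number says of the sets and groups definable in a theory. For a type $p$ over a model and a finite set of formulas $\Delta$, let $\uf_\Delta(p)$ be the set of restrictions to $\Delta$ of the global coheirs of $p$. Recall,

\begin{defn}[\cite{Sh,KS}]
A complete theory $T$ has \emph{small} directionality if $\uf_\Delta(p)$ is always finite. It has \emph{medium} directionality if, for each $\lambda\geq|T|$, the supremum of $|\uf_\Delta(p)|$ over all finite $\Delta$ and all types over models of size $\lambda$ is $\lambda$. Otherwise it has \emph{large} directionality. For short, we call $T$ small, medium or large.
\end{defn}

\subsection{The direction property}
Stable theories, dense linear orders and dense trees are small. Delon \cite{De} found a large dependent theory. Kaplan and Shelah \cite{KS} showed that all three classes occur and are separated by gaps in the number of coheirs, and Simon \cite{SiInv} used the classification in his work on the definable $(p,q)$-theorem. Unlike stability and dependence, however, directionality had no description in terms of formulas. It is asked in \cite[end of Section 4.2]{KS} whether a theory which interprets a large one has to be large, or at least cannot be small.

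We give such a description in Theorem \ref{thm:main}, and answer the stronger form of the question positively. We also show that the same three classes result from counting invariant extensions of types over arbitrary sets, and that no distal theory is medium.

\subsection{Groups}
Shelah's thesis in \cite{Sh} is that dependent theories combine the phenomena of stable theories with those of linear orders. Our main result, Theorem \ref{thm:groups}, gives this an algebraic form for small theories. Every definable group is built from three layers: a generically stable group, an abelian group, and the compact group $G/G^{00}$. In a small distal theory every definable group is abelian-by-finite. This parallels the theorem of Hrushovski and Pillay on one-based groups \cite{HP87}, with a bound on the number of coheirs in place of the geometric hypothesis.

We also show that a group which is not definably amenable makes the theory large. In particular every ordered field and every non-trivially valued field is large, with any extra structure. For real closed fields and several classes of valued fields this was proved in \cite{KS} by direct computation.

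\subsection{O-minimal theories}
In Theorem \ref{thm:omin} we calculate the directionality of every o-minimal theory. The border between small and large is exactly the presence of a field.

\subsection{Notation}
We work in a monster model $\C$ of $T$. Tuples are finite, and types have finitely many variables. A global type is a complete type over $\C$. We write $J^{<h}$ for the sequences from $J$ of length less than $h$, and ${}^hJ$ for those of length $h$. For a statement $P$, the formula $\varphi^P$ is $\varphi$ if $P$ is true and $\neg\varphi$ otherwise. Definable means definable with parameters. Our general reference for dependent theories is \cite{SiBook}.

\section{The direction property}

\subsection{Introduction}

\begin{defn}
Let $\pi=\seq{\pi_j(x,y)}{j\in J}$ be a family of sets of formulas with parameters. A \emph{$\pi$-tree of height $h\leq\omega$} consists of \emph{nodes} $b_s$ ($s\in J^{<h}$) and \emph{leaves} $a_\eta$ ($\eta\in{}^hJ$) such that
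\[
\models\pi_{\eta(k)}(b_{\eta\rest k},a_\eta)\qquad\text{for all $\eta$ and all $k<h$.}
\]
We say that $\pi$ \emph{branches} if there is a $\pi$-tree of height $\omega$.
\end{defn}

By compactness, it is enough to check this for finite heights, finitely many labels $j$, and finite subsets of the $\pi_j$.

\begin{defn}
A formula $\varphi(x,y,z)$ has the \emph{direction property} if there are tuples $c_i$ ($i<\omega$) such that the family
\[
\pi_j(x,y)=\{\varphi(x,y,c_i)^{i=j}\mid i<\omega\}\qquad(j<\omega)
\]
branches. It has the \emph{ordered direction property} if the same holds with $i<j$ in place of $i=j$.
\end{defn}

So $\varphi$ reads the direction in which a leaf lies from a node, and the same tuples $c_i$ name the directions at every node. By compactness, each property holds as soon as for every $n$ there are $c_0,\ldots,c_{n-1}$ and a corresponding tree of height $n$ with $n$ labels. Parameters in $\varphi$ can be absorbed into $z$. If $\varphi$ has the ordered direction property, then $\varphi(x,y,z)\wedge\neg\varphi(x,y,z')$ has the direction property: use the pairs $(c_i,c_{i+1})$ and the labels $j\geq1$.

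\begin{thm}\label{thm:main}
For a dependent theory $T$ the following are equivalent:
\begin{enumerate}
\item $T$ is small.
\item No formula has the direction property.
\item No formula $\varphi(x,y,z)$ with $y$ a single variable has the direction property.
\item For every set $A$, every $p\in S(A)$ has at most $2^{|T|}$ global $A$-invariant extensions.
\end{enumerate}
They remain equivalent if we put ``not large'' in (1), ``ordered direction property'' in (2) and (3), and $(|A|+2)^{|T|}$ in (4).
\end{thm}

\subsubsection*{Notes}
With two labels, our trees are the binary trees of Shelah's unstable formula theorem. Trees with more labels are used in list online learning \cite{MSTY}, where the labels may change from node to node. Here it is essential that they do not. A topological relative of Theorem \ref{thm:main} is the work of Avil\'es and Todorcevic \cite{AT} on Rosenthal compacta of finite open degree. We use neither of these results.

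\subsection{Preliminaries}

\begin{fact}[{\cite[Section 4.2]{KS}}]\label{fac:KS}
A theory with the independence property is large. Let $T$ be dependent and $\lambda\geq|T|$. If $T$ is not small, some type over a model of size $\lambda$ has at least $\lambda$ global coheirs. If $T$ is large, some such type has more than $\lambda$.
\end{fact}

\begin{fact}[{\cite[Lemma 2.5]{HP11}}]\label{fac:morley}
In a dependent theory, a global $A$-invariant type is determined by the type over $A$ of its Morley sequence.
\end{fact}

\begin{fact}[Erd\H{o}s--Makkai \cite{EM}]\label{fac:EM}
Let $C$ be infinite and let $\mathcal S$ be a family of more than $|C|$ subsets of $C$. There are $c_i\in C$ and $S_j\in\mathcal S$ ($i,j<\omega$) such that either $c_i\in S_j\Leftrightarrow i<j$ for all $i,j$, or $c_i\in S_j\Leftrightarrow j<i$ for all $i,j$.
\end{fact}

\subsection{From trees to coheirs and back}

\begin{claim}\label{cla:coheirs}
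Suppose that $\pi$ is over $C$ and branches. Then there are a model $M\supseteq C$ of size $|T|+|C|$, a type $p(x)\in S(M)$ and a tuple $a$, such that $p(x)\cup\pi_j(x,a)$ is finitely satisfiable in $M$ for every $j\in J$.
\end{claim}

\begin{proof}
Add to the language $L(C)$ a predicate $P$ and constants $a,b$. To the theory of $\C$ over $C$ add axioms saying that $P$ is an elementary submodel containing $C$, and the sentences
\[
\forall w\in P\,\bigl(\theta(b,w)\to\exists x\in P\,(\theta(x,w)\wedge\psi(x,a))\bigr),
\]
where $\theta\in L$ and $\psi$ is a finite conjunction of formulas from a single $\pi_j$. A model of this theory gives what we want, with $M=P$ and $p=\tp(b/M)$, and its size can be adjusted by L\"owenheim--Skolem. In proving consistency we may assume that $L$, $C$ and $J$ are countable.

Fix a $\pi$-tree of height $\omega$ and a countable model $M$ containing $C$ and all the nodes. Call $X\subseteq J^{<\omega}$ \emph{dense above $s$} if every extension of $s$ has an extension in $X$. If such a set is split in two, one part is dense above some extension of $s$. Enumerate the formulas in $x$ over $M$ as $\seq{\theta_n}{n<\omega}$, and let $\seq{j_n}{n<\omega}$ list each element of $J$ infinitely often.

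Start with $X_0=J^{<\omega}$ and $s_0=\langle\rangle$. Given $X_n$ dense above $s_n$, choose $X_{n+1}\subseteq X_n$, dense above some $s'\supseteq s_n$, such that the truth value of $\theta_n(b_t)$ is constant for $t\in X_{n+1}$. Choose $t_n\in X_{n+1}$ extending $s'$ and let $s_{n+1}=t_n{}^\frown\langle j_n\rangle$. The types $\tp(b_{t_n}/M)$ converge to some $p$. For $\eta=\bigcup_ns_n$ we have $\pi_{j_n}(b_{t_n},a_\eta)$ for all $n$. So $p$ and $a=a_\eta$ are as required.
\end{proof}

\begin{claim}\label{cla:trees}
Let $q_j(x)$ ($j\in J$) be global $A$-invariant types with the same restriction $p$ to $A$. Suppose that $\pi$ is over $A$ and that for some $a$ we have $\pi_j(x,a)\subseteq q_j$ for all $j$. Then $\pi$ branches.
\end{claim}

\begin{proof}
By induction on $h<\omega$ we find a $\pi$-tree of height $h$ whose leaves all realize $\tp(a/A)$. For $h=0$ take $a$. Given such a tree $\mathcal T$, let $b_j$ realize the restriction of $q_j$ to $A\cup\mathcal T$. By invariance, $\pi_j(b_j,a')$ holds for every leaf $a'$ of $\mathcal T$. Fix $b\models p$ and automorphisms $\sigma_j$ over $A$ with $\sigma_j(b_j)=b$. Take $b$ as the root, and $\sigma_j(\mathcal T)$ as the subtree in direction $j$.
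\end{proof}

\begin{claim}\label{cla:count}
Let $Q$ be a set of global $A$-invariant types in $x$ with the same restriction to $A$. Fix $\varphi(x,y,z)$, a tuple $a$ and a set $C$ of tuples from $A$. For $q\in Q$ let $S_q=\{c\in C\mid\varphi(x,a,c)\in q\}$.
\begin{enumerate}
\item If there are infinitely many sets $S_q$, then some formula with the same variables $x,y$ has the direction property.
\item If there are more than $|C|+\aleph_0$, then $\varphi$ or $\neg\varphi$ has the ordered direction property.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $\mathcal S_0$ be the family of all $S_q$. Given an infinite $\mathcal S_i$, choose $c_i$ belonging to some but not all of its members. This splits $\mathcal S_i$ in two. Let $\mathcal S_{i+1}$ be an infinite part and choose $S_i$ in the other part. Passing to a subsequence by Ramsey's theorem, the truth value of $c_i\in S_j$ depends only on whether $i<j$, $i=j$ or $i>j$, and the first two values differ. So, up to negating $\varphi$, we have $c_i\in S_j$ exactly when $i=j$, or exactly when $i<j$. Apply Claim \ref{cla:trees}.

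(2) Apply Fact \ref{fac:EM} and Claim \ref{cla:trees}. In the second case of the fact, negate $\varphi$ and replace $c_i$ by $c_{i+1}$.
\end{proof}

\begin{claim}\label{cla:step}
($T$ dependent) Let $A$ be a set and $\mu=\mu^{\aleph_0}$ an infinite cardinal. Suppose that for every finite $B$, every $p\in S(AB)$ and every element $a$, the global $AB$-invariant extensions of $p$ have at most $\mu$ restrictions to $ABa$. Then every type over $A$ has at most $\mu$ global $A$-invariant extensions.
\end{claim}

\begin{proof}
Adding one coordinate at a time, the hypothesis holds for tuples $a$ as well. Choose in advance one realization of each type over each $AB$. To an $A$-invariant extension $q$ of a given type over $A$, attach the sequence in which $a_n$ is the chosen realization of $q|_{Aa_{<n}}$. The term $a_0$ does not depend on $q$. The terms $a_0,\ldots,a_n$ determine $q|_{Aa_{<n}}$, so they leave at most $\mu$ possibilities for $a_{n+1}$. Hence there are at most $\mu$ sequences, and each determines $q$ by Fact \ref{fac:morley}.
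\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat both versions together.

(1) implies (2): If $\varphi$ has the direction property, Claim \ref{cla:coheirs} gives a type $p$ with $\uf_{\{\varphi\}}(p)$ infinite, where $\varphi$ is partitioned as $(x;yz)$. Suppose $\varphi$ has the ordered direction property. Let $I$ be a linear order of size $|T|$ with more than $|T|$ initial segments. By compactness there are $c_i$ ($i\in I$) such that the family $\pi_j=\{\varphi(x,y,c_i)^{i\in j}\mid i\in I\}$, indexed by the initial segments $j$, branches. Claim \ref{cla:coheirs} gives $p$ over a model of size $|T|$ with $|\uf_{\{\varphi\}}(p)|>|T|$. So $T$ is large.

(2) implies (3) is trivial.

(3) implies (4): Let $\mu$ be the bound in (4). Given $B$, $p$ and $a$ as in Claim \ref{cla:step}, apply Claim \ref{cla:count} over $AB$ to each formula. It leaves finitely many possibilities per formula in the first version, and at most $|A|+\aleph_0$ in the second. So there are at most $\mu$ restrictions to $ABa$, and Claim \ref{cla:step} applies.

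(4) implies (1): Coheirs are invariant. Apply Fact \ref{fac:KS} with $\lambda=\lambda^{|T|}>2^{|T|}$.
\end{proof}

\begin{rem}
In (3) one cannot ask instead that $x$ be a single variable. Real closed fields are large, but their $1$-types have at most two coheirs, so Claim \ref{cla:coheirs} excludes such a formula.
\end{rem}

\subsection{Interpretations and distality}

Order the classes by small $<$ medium $<$ large.

\begin{cor}\label{cor:interpret}
If $T$ is interpretable in $T'$, possibly with parameters, then the directionality of $T$ is at most that of $T'$.
\end{cor}

\begin{proof}
The independence property and the two direction properties each say that one formula realizes certain finite configurations. Choosing representatives, we transfer these configurations from a model of $T$ to a model of $T'$ which interprets it. Now use Fact \ref{fac:KS} and Theorem \ref{thm:main}.
\end{proof}

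The same proof works when $T$ is only locally trace definable in $T'$, in the sense of Walsberg \cite{Wa}.

A dependent theory is \emph{distal} \cite{SiDistal} if, whenever $\seq{c_i}{i\in\Qq}$ is indiscernible and $\seq{c_i}{i\neq0}$ is indiscernible over a tuple $e$, the whole sequence is indiscernible over $e$. Taking $e=c_0$ shows that in a distal theory every totally indiscernible sequence is constant.

\begin{prop}\label{prop:distal}
A distal theory is either small or large.
\end{prop}

\begin{proof}
Suppose $T$ is not small. By Theorem \ref{thm:main} and Claim \ref{cla:coheirs}, there are coheirs $q_j$ ($j<\omega$) of one type over a model $M$, tuples $c_i\in M$ and a tuple $a$, such that $\varphi(x,a,c_i)\in q_j$ exactly when $i=j$. Let $b_j\models q_j|_{Ma}$ and $e_j=(b_j,a)$. Let $\seq{e'_jc'_j}{j\in\Qq}$ be an indiscernible sequence realizing the Ehrenfeucht--Mostowski type of $\seq{e_jc_j}{j<\omega}$.

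The sequence $\seq{c'_i}{i\in\Qq}$ is not indiscernible over $e'_0$. By distality, some formula $\theta(e'_0,c'_{i_1},\ldots,c'_{i_n})$ takes both truth values on increasing tuples of nonzero indices. Its value depends only on the number of negative indices. Without loss it is false when this number is $l-1$ and true when it is $l$. Fix the first $l-1$ indices far to the left and the last $n-l$ far to the right. For $i\neq j$ in between, the resulting formula holds of $(e'_j,c'_i)$ exactly when $i<j$.

Every finite part of this pattern occurs in the original sequence, where the $c$'s lie in $M$. By Claim \ref{cla:trees}, $\theta$ has the ordered direction property.
\end{proof}

\section{Groups}

\subsection{Introduction}

A definable group $G$ is \emph{definably amenable} if there is a left-invariant finitely additive probability measure on its definable subsets. In a dependent theory $G$ has a smallest type-definable subgroup of bounded index, $G^{00}$, and it is normal. A global type is \emph{generically stable} if it is definable, and finitely satisfiable in some small set. Its Morley sequences are then totally indiscernible, so in a distal theory it is realized. We call a type-definable group $H$ \emph{connected generically stable} if some generically stable type concentrates on $H$ and is fixed by all left translations from $H$.

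\begin{thm}\label{thm:groups}
Let $G$ be a definable group.
\begin{enumerate}
\item If $T$ is not large, then $G$ is definably amenable.
\item If $T$ is small, there is a smallest type-definable subgroup $H$ containing the derived subgroup of $G^{00}$, and it is connected generically stable. Thus $H$ is normal in $G$ and $G^{00}/H$ is abelian.
\item If $T$ is small and distal, then $G$ is abelian-by-finite.
\end{enumerate}
\end{thm}

Parts (2) and (3) come from a theorem about an arbitrary definable function $f(x,y)$ with values in $G$. By Corollary \ref{cor:interpret} we may name the parameters of $G$ and $f$, and we do so. Define the \emph{rectangle}
\[
\rho(x,x';y,y')=f(x,y)\,f(x',y)^{-1}f(x',y')\,f(x,y')^{-1}.
\]
All rectangles are trivial exactly when $f$ is the product of a function of $x$ and a function of $y$. For sequences $X,Y$ and a term $x$ of $X$, let $\Gamma(x,X,Y)$ be the group generated by all $\rho(x,x';y,y')$ with $x'\in X$ and $y,y'\in Y$. Since
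\[
\rho(x,x';y,y')\,\rho(x,x';y',y'')=\rho(x,x';y,y''),
\]
the generators with any one fixed value of $y$ suffice. The \emph{hull} of a subgroup of $G$ is the intersection of the definable subgroups containing it.

\begin{thm}\label{thm:rect}
Let $T$ be small, and let $X=\seq{x_k}{k\in\Qq}$ and $Y=\seq{y_j}{j\in\Qq}$ be mutually indiscernible. Then the hull of $\Gamma(x_0,X,Y)$ is the smallest type-definable subgroup containing it, and is connected generically stable. In particular, if $T$ is also distal, then
\[
f(x_k,y_j)=f(x_k,y_0)\,f(x_0,y_0)^{-1}f(x_0,y_j)\qquad\text{for all }k,j.
\]
\end{thm}

\subsubsection*{The idea of the proof}
The leaves of our trees will be long products in $G$, and the nodes will be their initial segments. After cancelling an initial segment, the direction of a leaf is recorded in the first remaining factor. So in a small theory one formula cannot always read this factor.

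We use this twice. First it shows that some product of rectangles is insensitive to a small change in its first factor. Then it shows that the stabilizer of this product contains every rectangle. A product which absorbs all rectangles cannot see the order of the indices, and this gives generic stability.

\subsection{Definable amenability}

The first paragraph of this proof is the classical argument that an irreducible affine flow is proximal; see \cite[Chapter III]{Gl}.

\begin{proof}[Proof of Theorem \ref{thm:groups}(1)]
Suppose that $T$ is dependent and $G$ is not definably amenable. The group $G$ acts on the compact convex set of finitely additive probability measures on its definable subsets. Let $Q$ be a minimal nonempty closed convex invariant subset. Given $\mu_1,\ldots,\mu_n\in Q$, let $\mu$ be their average. The closed convex hull of $G\mu$ is $Q$, so by Milman's theorem any extreme point $e$ of $Q$ is the limit of a net $g_\xi\mu$. Along a subnet, each $g_\xi\mu_i$ converges. These limits average to $e$, so they all equal $e$.

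Call a relatively open subset of $Q$ \emph{big} if it contains an extreme point. Since $G$ permutes the extreme points, we get:
\begin{itemize}
\item[$(*)$] If $W,V_1,\ldots,V_n$ are big, there is $g\in G$ such that every $W\cap gV_i$ is big.
\end{itemize}
As $Q$ is not a point, there are a definable $D\subseteq G$ and reals $\alpha<\beta$ such that
\[
U_0=\{\mu\in Q\mid\mu(D)<\alpha\}\quad\text{and}\quad U_1=\{\mu\in Q\mid\mu(D)>\beta\}
\]
are big. Use $(*)$ to choose $c_u\in G$ and big sets $V_u$, for $u\in2^{<\omega}$, with $V_{\langle\rangle}=Q$ and $V_{u^\frown\langle i\rangle}=V_u\cap c_uU_i$.

The translates of $D$ have finite VC-dimension. By the VC theorem \cite[Chapter 6]{SiBook} there is $N$ with the following property. For any $\mu\in Q$ and any finitely many translates of $D$, some $N$-tuple from $G$ has frequency within less than $(\beta-\alpha)/2$ of $\mu$ on each of them. Let $\varphi(x,y,z)$ say that more than $(\alpha+\beta)N/2$ of the coordinates of $y\in G^N$ lie in $xzD$. We claim that the family
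\[
\pi_\nu=\{\varphi(x,y,c_{\nu\rest i})^{\nu(i)=1}\mid i<\omega\}\qquad(\nu\in{}^\omega2)
\]
branches. It is enough to treat the formulas with $i<m$, with label set $J={}^m2$ and a finite height $h$. Use $(*)$ to choose $b_s\in G$ and big sets $W_s$ with $W_{\langle\rangle}=Q$ and $W_{s^\frown\langle u\rangle}=W_s\cap b_sV_u$ for all $u\in J$. For $\eta\in{}^hJ$ pick $\mu_\eta\in W_\eta$. If $u=\eta(k)$ and $i<m$, then $\mu_\eta(b_{\eta\rest k}c_{u\rest i}D)$ is above $\beta$ when $u(i)=1$, and below $\alpha$ when $u(i)=0$. An $N$-tuple $a_\eta$ approximating $\mu_\eta$ on these sets completes the tree.

By Claim \ref{cla:coheirs}, one type has coheirs $q_\nu\supseteq\pi_\nu(x,a)$ for all $\nu$. They cut out $2^{\aleph_0}$ subsets of the countable set $\{c_u\mid u\in2^{<\omega}\}$. By Claim \ref{cla:count}(2) and Theorem \ref{thm:main}, $T$ is large.
\end{proof}

\subsection{Subgroups containing a box of rectangles}

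Until the end of the proof of Theorem \ref{thm:rect}, let $T$, $X$ and $Y$ be as in that theorem. So $T$ is dependent and no formula has the direction property. Write $F(k,j)=f(x_k,y_j)$ and $\rho(k,k';j,j')=\rho(x_k,x_{k'};y_j,y_{j'})$.

Let $\Gamma^+$ be the countable group generated by all the $F(k,j)$. A subgroup $N\leq\Gamma^+$ is \emph{relatively definable} if $N=\{\gamma\in\Gamma^+\mid\ \models\chi(\gamma,d)\}$ for some formula $\chi$ and some $d\in\C$. Any two order automorphisms of $\Qq$, acting on $X$ and on $Y$, extend to an automorphism of $\C$ preserving $\Gamma^+$. It takes $N$ to a subgroup defined by another instance of $\chi$.

\begin{prop}\label{prop:box}
Let $N\leq\Gamma^+$ be relatively definable and let $I\ni k_1$ and $J\ni j_1$ be open intervals. If $\rho(k_1,k;j_1,j)\in N$ for all $k\in I$ and $j\in J$, then this holds for all $k,j\in\Qq$.
\end{prop}

\begin{proof}
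Put $r(k,j)=\rho(k_1,k;j_1,j)$. We first show that $r(k',j)\in N$ for all $k'\in\Qq$ and $j\in J$. We may assume $k'\neq k_1$.

\emph{There are finitely many cosets $r(k',j)N$ with $j\in J$.} Otherwise let $j^0,j^1,\ldots\in J$ give distinct cosets. Given $h$, let $k^0=k'$ and choose $k^1,\ldots,k^{h-1}\in I$ so that $k^0,\ldots,k^{h-1},k_1$ is strictly monotone. For $l<h$, take an order automorphism which fixes $k_1$ and sends $k^i$ to $k^{i+l}$ for $i<h-l$. Let it act on $X$, keep $Y$ fixed, and let $N_l$ be the image of $N$, defined by $\chi(\cdot,d_l)$. The elements $r(k^l,j^i)$ lie in distinct left cosets of $N_l$, while $r(k^{l'},j^i)\in N_l$ for $l'>l$. Let
\[
a_\eta=r(k^0,j^{\eta(0)})\cdots r(k^{h-1},j^{\eta(h-1)}),
\]
and for $s=\eta\rest l$ let $P_s$ be the product of the first $l$ factors. Then
\[
r(k^l,j^i)^{-1}P_s^{-1}a_\eta\in N_l\iff i=\eta(l).
\]
The left side is one formula in $b_s=(P_s,x_{k^l},d_l)$, $a_\eta$ and $c_i=(y_{j^i},x_{k_1},y_{j_1})$. This formula has the direction property, a contradiction.

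\emph{There is only one coset.} This is the argument of the Baldwin--Saxl lemma. Put $t_j=F(k',j)F(k_1,j)^{-1}$, so that $r(k',j)=t_{j_1}^{-1}t_j$. Suppose $t_j^{-1}t_{j'}\notin N$ for some $j<j'$ in $J$. Infinitely many points of $J$ to the left of $j$ give the same coset, and likewise to the right of $j'$. So for any $l<n$ there are $p_0<p'_0<\cdots<p_{n-1}<p'_{n-1}$ such that $t_{p_i}^{-1}t_{p'_i}\in N$ exactly when $i\neq l$. Move these $n$ tuples to a common one, keeping $X$ fixed. We get elements $\delta_i$ and subgroups $N_l$, defined by instances of $\chi$, with $\delta_i\in N_l$ exactly when $i\neq l$. Then $\prod_{i\in S}\delta_i\in N_l$ exactly when $l\notin S$, so $\chi$ has the independence property.

Hence $r(k',j)N=r(k',j_1)N=N$, and $r(\Qq\times J)\subseteq N$.

Now exchange the roles of $X$ and $Y$, using the function $f^*(y,x)=f(x,y)^{-1}$. With $\gamma=F(k_1,j_1)$, its rectangles at $(j_1,k_1)$ are $r^*(j,k)=\gamma^{-1}r(k,j)^{-1}\gamma$. They lie in $\gamma^{-1}N\gamma$ for $(j,k)\in J\times\Qq$. By what we just proved, they do so for all $(j,k)$.
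\end{proof}

\subsection{Moving words}

Let $e(k,j)=\rho(0,k;0,j)$. These elements generate $\Gamma=\Gamma(x_0,X,Y)$, and $e(k,0)=e(0,j)=1$. For $t>0$ let $g_t=e(t,t)$. All indices, and all numbers $\varepsilon$ below, are rational.

\begin{defn}
A \emph{word} is a finite formal product of \emph{constant letters} $\gamma\in\Gamma^+$ and \emph{moving letters} $\hat g_\tau$ with $\tau>0$. The \emph{indices} of a word are the subscripts of its moving letters. A word is \emph{pure} if it has no constant letters and no repeated index; it may be empty. For $\varepsilon>0$, let $w(\varepsilon)\in\Gamma^+$ be the value of $w$ when each $\hat g_\tau$ is replaced by $g_{\tau+\varepsilon}$.
\end{defn}

The sequence of pairs $z_t=(x_t,y_t)$ is indiscernible, and each $w(\varepsilon)$ is a definable function of finitely many of its terms. This gives:
\begin{itemize}
\item[(W1)] For any words $w_1,\ldots,w_n$ there is $\varepsilon_0>0$ such that $\seq{(w_1(\varepsilon),\ldots,w_n(\varepsilon))}{0<\varepsilon<\varepsilon_0}$ is indiscernible.
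\end{itemize}
We also use the shrinking of indiscernibles \cite[Theorem 3.33]{SiBook}. It says that for any formula with parameters, $\Qq$ splits into finitely many convex sets, such that the truth value on an increasing tuple of $z_t$'s depends only on the sets containing the indices. This gives:
\begin{itemize}
\item[(W2)] If no two of the words $w_1,\ldots,w_n$ share an index, and $\theta$ is a formula with parameters, then $\theta(w_1(\varepsilon_1),\ldots,w_n(\varepsilon_n))$ has the same truth value for all sufficiently small $\varepsilon_1,\ldots,\varepsilon_n>0$.
\end{itemize}
In particular $\tp(w(\varepsilon)/\C)$ has a limit as $\varepsilon\to0$, which we call $\lim w$.

A \emph{symmetric family} is a family $\FF$ of subsets of $G$ which consists of the instances of one formula over $\emptyset$, and is closed under left translation, right translation and inversion. Any finitely many uniformly definable families of subsets of $G$ lie in a symmetric one. Fix a symmetric family $\FF$, and write $w\sim w'$ when $\lim w$ and $\lim w'$ contain the same members of $\FF$. By (W2) and closure under left translation:
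\begin{itemize}
\item[(W3)] If $v\sim v'$ and $u$ shares no index with $v$ or $v'$, then $uv\sim uv'$.
\end{itemize}
For $\bar\varepsilon=(\varepsilon_1,\ldots,\varepsilon_m)$ write $w(\bar\varepsilon)=(w(\varepsilon_1),\ldots,w(\varepsilon_m))\in G^m$. The point of the next claim is that $E$ does not depend on the length of the words.

\begin{claim}\label{cla:E}
There are $m$ and a formula $E$ such that for all words $w,w'$ and all sufficiently small $0<\varepsilon_1<\cdots<\varepsilon_m$, we have $w\sim w'$ if and only if $E(w(\bar\varepsilon),w'(\bar\varepsilon))$.
\end{claim}

\begin{proof}
Say that $D\in\FF$ \emph{separates} a pair if it contains exactly one of its two entries. Let $m$ exceed the number of times this relation can alternate along an indiscernible sequence of pairs. Let $E(\bar a,\bar a')$ say that no $D\in\FF$ separates all $m$ pairs $(a_i,a'_i)$.

Work below the $\varepsilon_0$ given by (W1) for $w,w'$. If $w\not\sim w'$, some $D$ separates $(w(\varepsilon),w'(\varepsilon))$ for all small $\varepsilon$, so $E$ fails. Conversely, if $E$ fails, then by the choice of $m$ some $D$ separates these pairs on a whole interval. By indiscernibility and compactness, some member of $\FF$ separates them on all of $(0,\varepsilon_0)$. So $w\not\sim w'$.
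\end{proof}

\begin{claim}\label{cla:invisible}
Let $v$ be a pure word and $J$ an open interval of positive rationals containing no index of $v$. There are words $u,u'$ with indices in $J$, and an open interval $J'\subseteq J$ containing none of these indices, such that $uu'v$ is pure and
\[
u\,g_t\,u'v\sim u\,g_{t'}\,u'v\qquad\text{for all }t,t'\in J'.
\]
\end{claim}

\begin{proof}
By dependence, fix $n$ such that no $n$ members of $\FF$ are independent in the Boolean sense. Choose $\sigma_0<\sigma_1<\cdots<\sigma_{n+1}$ in $J$. For $1\leq i\leq n$ consider
\[
u=\hat g_{\sigma_1}\cdots\hat g_{\sigma_{i-1}},\qquad u'=\hat g_{\sigma_{i+1}}\cdots\hat g_{\sigma_n},\qquad J'=(\sigma_{i-1},\sigma_{i+1}).
\]
Suppose that all these choices fail. Fix $i$, and let $t<t'$ and $D\in\FF$ witness its failure. Put $s_i^0=t$ and $s_i^1=t'$. For $l\neq i$ choose $s_l^0<s_l^1$ just above $\sigma_l$, and let $\varepsilon$ be small. By (W2), for $\nu\colon\{1,\ldots,n\}\to2$, whether
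\[
g_{s_1^{\nu(1)}}\cdots g_{s_n^{\nu(n)}}\,v(\varepsilon)
\]
lies in $D$ is a non-constant function of $\nu(i)$ alone.

The points $s_1^0<s_1^1<\cdots<s_n^0<s_n^1$, together with $0$ and the points $\tau+\varepsilon$ for the indices $\tau$ of $v$, have an order type which does not depend on $i$. By indiscernibility we may use one such tuple for all $i$, with suitable sets $D_1,\ldots,D_n\in\FF$. These sets are independent, a contradiction.
\end{proof}

So a letter in the middle of a long word can be invisible. Smallness allows us to say the same of the first letter.

\begin{prop}\label{prop:first}
There are a pure word $w$ and $0<t<t'$, with no index of $w$ in $[t,t']$, such that $g_tw\sim g_{t'}w$.
\end{prop}

\begin{proof}
Suppose not. We define pure words $v_k$ and decreasing open intervals $J_k$, such that $J_k$ contains no index of $v_k$. Let $v_0$ be empty and $J_0=(0,\infty)$. Given $v_k$ and $J_k$, take $u_k,u'_k,J'_k$ from Claim \ref{cla:invisible}, pick $\sigma\in J'_k$, and let
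\[
v_{k+1}=u_k\,\hat g_\sigma\,u'_kv_k,\qquad J_{k+1}=J'_k\cap(\sigma,\infty).
\]
Letting $t'$ decrease to $\sigma$ in Claim \ref{cla:invisible} and using (W2), we get
\begin{equation}\label{eq:absorb}
u_k\,g_t\,u'_kv_k\sim v_{k+1}\qquad\text{for all }t\in J_{k+1}.
\end{equation}

Fix $h$ and distinct $t_0,\ldots,t_{h-1}\in J_h$, and let $c_i=g_{t_i}$. For $\eta\in{}^hh$ let
\[
W_\eta=(u_{h-1}\,c_{\eta(0)}\,u'_{h-1})(u_{h-2}\,c_{\eta(1)}\,u'_{h-2})\cdots(u_0\,c_{\eta(h-1)}\,u'_0).
\]
By \eqref{eq:absorb}, (W3) and induction on $k$, the product of the last $k$ brackets is equivalent to $v_k$, whatever $\eta$ is.

Let $s=\eta\rest l$ and $k=h-1-l$. Write $W_\eta=P_sR$, where $P_s$ is the initial segment ending with $u_k$. It depends only on $s$. By (W3), $R\sim c_{\eta(l)}u'_kv_k$. The word $u'_kv_k$ is pure and has no index in $J_h$, so our assumption gives
\[
R\sim c_i\,u'_kv_k\iff i=\eta(l).
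\]
Choose $\bar\varepsilon$ small enough for Claim \ref{cla:E} to apply to these finitely many pairs of words. Let $a_\eta=W_\eta(\bar\varepsilon)$ and $b_s=(P_s(\bar\varepsilon),(u'_kv_k)(\bar\varepsilon))$. Consider the formula $E(x_1^{-1}y,\,zx_2)$ in the variables $(x_1x_2,y,z)$, with products taken coordinatewise. It holds of $(b_s,a_\eta,c_i)$ exactly when $i=\eta(l)$. As $h$ was arbitrary, it has the direction property, a contradiction.
\end{proof}

\subsection{The generically stable subgroup}

Call a pure word $w$ \emph{invariant} for $\FF$ if $\gamma w\sim w$ for all $\gamma\in\Gamma$.

\begin{claim}\label{cla:exists}
There is an invariant word.
\end{claim}

\begin{proof}
Take $w,t,t'$ from Proposition \ref{prop:first} and let $N=\{\gamma\in\Gamma^+\mid\gamma w\sim w\}$. This is a subgroup, since $\FF$ is closed under left translation. On any finite subset of $\Gamma^+$ it is defined by $E(\gamma d,d)$, with $d=w(\bar\varepsilon)$ and $\bar\varepsilon$ small. By compactness it is relatively definable.

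Let $I\supseteq[t,t']$ be an open interval of positive rationals containing no index of $w$. We know that $e(t,t)^{-1}e(t',t')\in N$. By Claim \ref{cla:E} and mutual indiscernibility, $e(k,j)^{-1}e(k',j')\in N$ whenever $k<k'$ and $j<j'$ are in $I$. Any two points of $I^2$ lie strictly below a third, so all $e(k,j)$ with $k,j\in I$ lie in one coset $cN$. We may take $c=e(k_1,j_1)$ with $k_1,j_1\in I$. Put
\[
R(k,j)=c\,e(k,j_1)^{-1}e(k,j)\,e(k_1,j)^{-1}.
\]
Then $R(k,j)\in cNc^{-1}$ for $k,j\in I$. Expanding the definitions gives $R(k,j)=\gamma\,\rho(k_1,k;j_1,j)\,\gamma^{-1}$, where $\gamma=F(0,0)F(k_1,0)^{-1}$. So by Proposition \ref{prop:box}, $R(k,j)\in cNc^{-1}$ for all $k,j$.

Now $R(0,0)=c$, so $c\in N$ and $cNc^{-1}=N$. From $R(k,0)$ and $R(0,j)$ we get $e(k,j_1),e(k_1,j)\in N$. Finally, from $R(k,j)$ we get $e(k,j)\in N$. Hence $\Gamma\leq N$.
\end{proof}

\begin{claim}\label{cla:unique}
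Replacing the indices of an invariant word by other positive rationals in the same order gives an invariant word. Any two invariant words are equivalent.
\end{claim}

\begin{proof}
For the first part, take an order automorphism of $\Qq$ which fixes $0$, moves the indices as required, and is a translation near each index. Acting on both $X$ and $Y$, it extends to an automorphism of $\C$. This preserves $\Gamma$ and $\FF$, and carries the limit of the old word to that of the new one.

Let $w,w'$ be invariant with no common index, and let $D\in\FF$. By (W2), the statement
\[
w'(\varepsilon')^{-1}w(\varepsilon)\in D
\]
has a constant truth value for small $\varepsilon,\varepsilon'$. Fix $\varepsilon'$ and let $\varepsilon\to0$. As $w'(\varepsilon')\in\Gamma$, the statement is true exactly when $D\in\lim w$. Now take inverses, fix $\varepsilon$ and let $\varepsilon'\to0$. The statement is true exactly when $D^{-1}\in\lim w'$. So $w'$ determines the class of $w$. Given any two invariant words, the first part provides one $w'$ sharing no index with either.
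\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
For each symmetric family $\FF$, let $p_\FF$ be the restriction to $\FF$ of the limit of a word invariant for $\FF$. This is well defined by Claims \ref{cla:exists} and \ref{cla:unique}. A word invariant for a family is invariant for every smaller one. So the $p_\FF$ together form a global type $p$ in $G$. It is finitely satisfiable in $\Gamma$ and fixed by left translations from $\Gamma$.

We show that $p$ is definable. Let $w$ be invariant for $\FF$, take $\varepsilon_0$ from (W1), and let $D\in\FF$. Call $\varepsilon\in(0,\varepsilon_0)$ \emph{bad} if ``$w(\varepsilon)\in D$'' and ``$D\in p$'' have different truth values. For each $\varepsilon_1$, the limit of $w(\varepsilon)$ as $\varepsilon$ decreases to $\varepsilon_1$ is the limit of the word obtained by adding $\varepsilon_1$ to all indices. By Claim \ref{cla:unique}, it agrees with $p$ on $\FF$. So between any two bad points there is a point which is not bad. By dependence, the number of bad points is at most some $n$ which does not depend on $D$. Fix $2n+1$ values of $\varepsilon$. Then $D\in p$ exactly when $D$ contains $w(\varepsilon)$ for a majority of them.

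Thus $p$ is generically stable. Its left stabilizer $H$ is the intersection of the stabilizers of the $p_\FF$, which are definable subgroups containing $\Gamma$. Since $p$ is finitely satisfiable in $\Gamma$, it concentrates on every type-definable subgroup $H'\supseteq\Gamma$, and in particular on $H$. If $g\in H$, then $p=gp$ concentrates on both $H'$ and $gH'$, so $g\in H'$. Hence $H$ is the smallest such subgroup, and it is the hull of $\Gamma$.

If $T$ is distal then $p$ is realized, so $H$ is trivial and every $e(k,j)$ equals $1$.
\end{proof}

\subsection{The structure of definable groups}

\begin{fact}[{\cite[Section 5]{HP11}, \cite[Section 3]{CS}}]\label{fac:fgen}
Let $G$ be a definably amenable group in a dependent theory. There are a small model $M$ and a global type $q_0$ in $G$, such that all left translates of $q_0$ are $M$-invariant and the left stabilizer of $q_0$ is $G^{00}$.
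\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:groups}(2) and (3)]
By (1), Fact \ref{fac:fgen} applies. After a translation, $q_0$ concentrates on $G^{00}$. Let $q=\tp(ab^{-1}/\C)$, where $b\models q_0$ and $a$ realizes the invariant extension of $q_0$ to $\C b$. Then $q$ is $M$-invariant, concentrates on $G^{00}$, and is fixed by $G^{00}$ on both sides. (This way of getting a two-sided generic type appears in \cite{St}.)

Below, ``Morley sequence'' means a Morley sequence of $q$ indexed by $\Qq$. If $\gamma\in G^{00}$ belongs to the base, then multiplying any of the terms by $\gamma$, on either side, gives a Morley sequence again. A Morley sequence $X$ over $M$ and a Morley sequence $Y$ over $MX$ are mutually indiscernible.

Take $f(x,y)=yx$. With $[u,v]=uvu^{-1}v^{-1}$ we have
\begin{equation}\label{eq:comm}
\rho(x,x';y,y')=y\,[\,xx'^{-1},\,y^{-1}y'\,]\,y^{-1}.
\end{equation}
Fix $X$ and $Y$ as above and let $H$ be the hull of $\Gamma(x_0,X,Y)$. By Theorem \ref{thm:rect} it is connected generically stable. By \eqref{eq:comm} it lies in every type-definable subgroup containing the derived subgroup of $G^{00}$. It remains to show that $H$ contains this derived subgroup.

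Let $X'$ be a Morley sequence over $MX$, and $Y'$ one over $MXX'Y$. Consider the groups
\[
\Gamma(x_0,X,Y)\ \leq\ \Gamma(x_0,X,Y+Y')\ \geq\ \Gamma(x_0,X,Y')\ \leq\ \Gamma(x_0,X+X',Y').
\]
Each of the four pairs of sequences is mutually indiscernible, and $\Qq+\Qq\cong\Qq$. By Proposition \ref{prop:box}, a definable subgroup containing the smaller side of one of these inclusions contains the larger side. So \emph{all four groups have hull $H$}.

Given $\gamma\in G^{00}$, choose $Y'$ Morley over $\gamma$ as well. Then $\gamma Y'$ is another allowed choice, and $\Gamma(x_0,X,\gamma Y')=\gamma\,\Gamma(x_0,X,Y')\,\gamma^{-1}$ by \eqref{eq:comm}. So $H$ is normal in $G^{00}$.

Given $g,h\in G^{00}$, choose $X'$ and $Y'$ Morley over $g,h$ as well. Take a term $x$ of $X'$ and two terms $y,y'$ of $Y'$, and let $u=x_0x^{-1}$ and $v=y^{-1}y'$. By \eqref{eq:comm} and normality, $[u,v]\in H$. We may replace $x$ by $gx$, and $y'$ by $y'h$. So modulo $H$, each of $u$ and $ug^{-1}$ commutes with each of $v$ and $vh$. Hence $g$ commutes with $h$ modulo $H$. This proves (2).

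If $T$ is distal then $H$ is trivial, so $G^{00}$ is abelian. By compactness, $G^{00}$ lies in a definable set of pairwise commuting elements. Finitely many translates of this set cover $G$, so it generates an abelian subgroup of finite index.
\end{proof}

\begin{cor}\label{cor:fields}
Let $K$ be an infinite definable field.
\begin{enumerate}
\item If $K$ has a definable ordering or a definable non-trivial valuation, then $T$ is large.
\item If $T$ is small, then $(K,+)$ is connected generically stable.
\item If $T$ is distal, then $T$ is large.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Otherwise $\mathrm{GL}_2(K)$ is definably amenable, so there is an invariant measure on the definable subsets of the projective line. Let $B$ be $[-1,1]$ or the valuation ring. It has infinitely many disjoint additive translates, so it has measure zero. But $B$ and its image under $x\mapsto1/x$ cover the projective line.

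(2) Apply Theorem \ref{thm:groups}(2) to $G=K\rtimes K^\times$. The group $H$ lies in $K$ and is normal in $G$, so it is trivial or equal to $K$. If it were trivial, $G$ would be abelian-by-finite by the last paragraph of the proof above. But a subgroup of finite index contains a non-trivial translation and a non-trivial dilation, and these do not commute.

(3) follows from (2) and Proposition \ref{prop:distal}.
\end{proof}

\section{O-minimal theories}

\subsection{Introduction}
In this section $T$ is an o-minimal expansion of a dense linear order.

\begin{thm}\label{thm:omin}
$T$ is large if an infinite field is definable in $\C$, and small otherwise.
\end{thm}

O-minimal theories are distal \cite{SiDistal}, so the first half is Corollary \ref{cor:fields}(3). From now on assume that no infinite field is definable. We use the following form of the Peterzil--Starchenko trichotomy \cite{PS}. It is the weak local modularity of Berenstein and Vassiliev \cite{BV}.

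\begin{fact}[{see \cite[Section 5, Fact 5.10]{BCSTT}}]\label{fac:wlm}
For every tuple $b$ and set $B$ there is a set $C$, independent from $bB$ over $\emptyset$, such that $\dim(b/D)=\dim(b/DB)$, where $D=\dcl(bC)\cap\dcl(BC)$.
\end{fact}

\subsection{Counting invariant extensions}

\begin{claim}\label{cla:lines}
For any set $A$ and tuple $b$, among any $|T|^+$ elements of $\dcl(Ab)$ there are two which are interdefinable over $A$.
\end{claim}

\begin{proof}
For a set $B$, let $\germ(B)$ be the germ at $b$ of a $B$-definable set of least dimension containing $b$. This does not depend on the set. Indeed, if $Z,Z'$ are two choices, the frontier of $Z\setminus Z'$ has dimension less than $\dim(b/B)$, so $b$ is not in the closure of $Z\setminus Z'$. It follows that $\germ(B)=\germ(B')$ whenever $B\subseteq\dcl(B')$ and $\dim(b/B)=\dim(b/B')$.

With $C,D$ as in Fact \ref{fac:wlm}, we therefore have $\germ(B)=\germ(BC)=\germ(D)$. So this is the germ of a set $\chi(x,b,c)$, where $\chi$ is over $\emptyset$ and $c$ is a tuple from $C$. We may take the coordinates of $c$ to be independent over $\emptyset$, hence over $bB$. The set of $c'$ for which $\chi(x,b,c')$ has germ $\germ(B)$ is $bB$-definable and contains $c$, so it has nonempty interior. A definable equivalence relation on $\C^n$ has only finitely many classes with interior \cite{Pi}. So each $\chi$ accounts for finitely many germs, and $\germ(B)$ takes at most $|T|$ values.

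Hence two of the given elements satisfy $\germ(Ad)=\germ(Ad')$. Write $d'=F'(b)$ with $F'$ definable over $A$. Let $Z$ be an $Ad$-definable cell of least dimension containing $b$. Then $F'$ is equal to $d'$ on a neighborhood of $b$ in $Z$. Only finitely many fibers of $F'\rest Z$ have the dimension of $Z$, so $d'\in\dcl(Ad)$. By symmetry $d\in\dcl(Ad')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omin}]
Fix a set $A$, a type $p=\tp(b/A)$ and an element $a\notin\dcl(A)$. By Claim \ref{cla:step} and Theorem \ref{thm:main}, it is enough to show that the global $A$-invariant extensions $q$ of $p$ have at most $2^{|T|}$ restrictions to $Aa$.

Let $r=\tp(a/A)$ and let $R$ be the set of realizations of $r$ in $\dcl(Ab)$. By o-minimality, $q|_{Aa}$ is determined by how it compares $F(x)$ with $a$, for $A$-definable functions $F$. If $F(b)\notin R$, this is decided by $p$. If $F(b)\in R$, invariance excludes $F(x)=a$. So $q|_{Aa}$ is determined by the initial segment
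\[
I_q=\{F(b)\in R\mid (F(x)<a)\in q\}.
\]

Suppose there are more than $2^{|T|}$ such segments. Call two elements of $R$ equivalent if they belong to the same segments. There are more than $|T|$ classes, and all but at most one lie in some $I_q$. By Claim \ref{cla:lines} we find $d=F(b)<d'=F'(b)$ in $R$, an $A$-definable function $\Phi$ with $\Phi(d)=d'$, and extensions $q_1,q_2$ such that
\[
d\in I_{q_1},\qquad d'\notin I_{q_1},\qquad d,d'\in I_{q_2}.
\]
Let $b_i\models q_i|_{Ab}$ and $d_i=F(b_i)$. Then $d_i\models r$ and $\Phi(d_i)=F'(b_i)$. Since $d$ and $d'$ have the same type as $a$ over $A$, invariance gives
\[
d_1<d,\quad\Phi(d_1)>\Phi(d),\qquad\qquad d_2<d,\quad\Phi(d_2)<\Phi(d).
\]
But by the monotonicity theorem, $\Phi$ is constant or strictly monotone on the realizations of $r$. This is a contradiction.
\end{proof}

\subsection{Concluding remarks}
For medium theories we have proved only that definable groups are definably amenable.

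\begin{problem}
What takes the place of Theorem \ref{thm:groups}(2) when $T$ is medium?
\end{problem}

Near linear Zarankiewicz bounds have been proposed as a notion of linearity for dependent theories \cite{Wa}. Theorems \ref{thm:rect} and \ref{thm:omin} suggest that small directionality is such a notion for distal theories.

\begin{problem}
Does every small distal theory have near linear Zarankiewicz bounds?
\end{problem}

\begin{thebibliography}{BCSTT21}

\bibitem[AT15]{AT} A. Avil\'es and S. Todorcevic, \emph{Compact spaces of the first Baire class that have open finite degree}, arXiv:1512.08363.

\bibitem[BCSTT21]{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma 9 (2021); arXiv:2009.02922.

\bibitem[BV10]{BV} A. Berenstein and E. Vassiliev, \emph{On lovely pairs of geometric structures}, Ann. Pure Appl. Logic 161 (2010).

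\bibitem[CS18]{CS} A. Chernikov and P. Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Del84]{De} F. Delon, \emph{Espaces ultram\'etriques}, J. Symbolic Logic 49 (1984).

\bibitem[EM66]{EM} P. Erd\H{o}s and M. Makkai, \emph{Some remarks on set theory, X}, Studia Sci. Math. Hungar. 1 (1966).

\bibitem[Gla76]{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem[HP87]{HP87} E. Hrushovski and A. Pillay, \emph{Weakly normal groups}, Logic Colloquium '85, North-Holland, 1987.

\bibitem[HP11]{HP11} E. Hrushovski and A. Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011).

\bibitem[KS14]{KS} I. Kaplan and S. Shelah, \emph{Examples in dependent theories}, J. Symbolic Logic 79 (2014); arXiv:1009.5420.

\bibitem[MSTY23]{MSTY} S. Moran, O. Sharon, I. Tsubari and S. Yosebashvili, \emph{List online classification}, arXiv:2303.15383.

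\bibitem[Pil86]{Pi} A. Pillay, \emph{Some remarks on definable equivalence relations in o-minimal structures}, J. Symbolic Logic 51 (1986).

\bibitem[PS98]{PS} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998).

\bibitem[She12]{Sh} S. Shelah, \emph{Dependent dreams: recounting types}, arXiv:1202.5795.

\bibitem[Sim13]{SiDistal} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).

\bibitem[Sim15a]{SiBook} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Sim15b]{SiInv} P. Simon, \emph{Invariant types in NIP theories}, J. Math. Log. 15 (2015); arXiv:1401.6715.

\bibitem[Sto23]{St} A. Stonestrom, \emph{On f-generic types in NIP groups}, preprint, 2023.

\bibitem[Wal26]{Wa} E. Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.

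\end{thebibliography}

\end{document}
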